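# Bases for every displacement in Grassmann graphs, and the nuclei of $J_q(2D,D)$ and the twisted Grassmann graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Park and Seong described the nucleus of the Grassmann graph $J_q(N,D)$ for $N>2D$ and left the case $N=2D$ open. The nucleus is the span of the irreducible Terwilliger modules of displacement $0$. For every $N\ge 2D$ and every $\eta$, we give an explicit basis and a dimension formula for the span of the modules of displacement at most $\eta$. We solve their problems for $N=2D$. We also determine the nucleus of the twisted Grassmann graph at every vertex, including the non-thin vertices. These results come from one basis for the functions on a finite Grassmannian, adapted simultaneously to the eigenspace filtration and to all Schubert varieties of a flag.

## 1. Introduction

### Setting

Let $\Gamma$ be a $Q$-polynomial distance-regular graph with vertex set $X$, distance $\partial$ and diameter $D$. Let $A$ be its adjacency matrix, with primitive idempotents $E_0,\dots,E_D$ and eigenvalues $\theta_0,\dots,\theta_D$. We regard $V=\mathbb C^X$ as a space of functions.

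Fix $x\in X$. Let $E_i^*$ be multiplication by the indicator of $\{y:\partial(x,y)=i\}$, and let $A^*=\sum\theta_i^*E_i^*$ be the dual adjacency matrix. The Terwilliger algebra $T$ is generated by $A$ and $A^*$. An irreducible $T$-module $W\subseteq V$ has endpoint $r=\min\{i:E_i^*W\ne0\}$, dual endpoint $t=\min\{i:E_iW\ne0\}$ and diameter $d=\#\{i:E_i^*W\neq0\}-1$. Its *displacement* is $r+t+d-D\in\{0,\dots,D\}$ [T2]. Put
$$\mathcal N^{(\eta)}=\text{the span of the irreducible $T$-modules of displacement at most }\eta .$$
Then $\mathcal N=\mathcal N^{(0)}$ is the *nucleus* [T3], and $\mathcal N^{(D)}=V$. Let $\mathrm{mult}_r$ be the number of irreducible summands of $\mathcal N$ with endpoint $r$.

Let $\mathcal V=\mathbb F_q^N$, and let $\mathrm{Gr}_k=\mathrm{Gr}_k(\mathcal V)$ be its set of $k$-dimensional subspaces. This is the vertex set of $J_q(N,k)$, whose eigenvalues we list in decreasing order. Gaussian coefficients $\binom nk_q$ are zero unless $0\le k\le n$. Put
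$$[n]=\binom n1_q,\qquad G_n=\sum_k\binom nk_q,\qquad g_h=|GL_h(\mathbb F_q)|\quad(g_0=1).$$
For subspaces $u,w$ we use the following indicator functions of a vertex $y$.

| function | condition on $y$ |
|---|---|
| $u^\vee$ | $y\supseteq u$ |
| $w^\wedge$ | $y\subseteq w$ |
| $u^\cap$ | $y\supseteq u$ and $y\cap x=u\cap x$ |
| $w^+$ (for $w\supseteq x$) | $y+x=w$ |

### Previous results

Terwilliger [T3] found the nucleus of the nonbipartite dual polar graphs, and Nomura and Terwilliger [NT] treated Johnson graphs. For Grassmann graphs the best result I know is the following.

**Theorem (Lee, Park, Seong [LPS]).** *If $N>2D$, the nucleus of $J_q(N,D)$ has dimension $G_D$ and has the bases $\{\alpha^\vee:\alpha\subseteq x\}$ and $\{\alpha^\cap:\alpha\subseteq x\}$.*

They also compute the action of $A,A^*$ on these bases. In [LPS, §10] they ask for the multiplicities, the dimension and bases when $N=2D$.

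The irreducible $T$-modules of $J_q(N,D)$ are known up to isomorphism, with multiplicities [T1, Du, W, LIW]. The twisted Grassmann graph [DK] has two vertex orbits, one thin and one non-thin [BFK]. Tanaka and Wang [TW] classified its irreducible modules in the thin case and left the non-thin case open.

### New results

Fix a basis $e_1,\dots,e_N$ of $\mathcal V$. For $0\le m\le N$ put $L_m=\langle e_1,\dots,e_m\rangle$ and $R_m=\langle e_{m+1},\dots,e_N\rangle$. For $y\in \mathrm{Gr}_k$ define
$$\phi_m(y)=\dim(y\cap L_m)+\dim\bigl(R_m/(y\cap R_m)\bigr),\qquad \delta(y)=\min_{m}\phi_m(y).$$
Taking $m=0$ and $m=N$ shows that $\delta(y)\le\kappa:=\min(k,N-k)$.

Write $z\preceq y$ if $\dim(z\cap L_m)\ge\dim(y\cap L_m)$ for all $m$. Call $Z\subseteq \mathrm{Gr}_k$ *closed* if $z\preceq y\in Z$ implies $z\in Z$. The closed sets are the unions of Schubert varieties.

Let $F_j=E_0V+\dots+E_jV$, with $F_j=0$ for $j<0$ and $F_j=V$ when $j$ exceeds the diameter. Let $F_j[Z]$ be the space of functions in $F_j$ that vanish outside $Z$.

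**Theorem A.** *Let $f_y$ $(y\in\mathrm{Gr}_k)$ be the functions defined in (4.1). For every closed $Z$ and every $j$, the set $\{f_y:y\in Z,\ \delta(y)\le j\}$ is a basis of $F_j[Z]$.*

**Theorem B.** *Let $\Gamma=J_q(N,D)$ with $\nu:=N-2D\ge0$. Choose the basis of $\mathcal V$ so that $x=L_D$, and let $0\le\eta\le D$.*

1. *The set $\{f_y:\partial(x,y)+\delta(y)\le D+\eta\}$ is a basis of $\mathcal N^{(\eta)}$.*

2. *The codimension of $\mathcal N^{(\eta)}$ in $V$ is*
$$\sum_{i,h} g_h\binom Dh_q\binom{N-D}h_q\left(\binom{D-h}{i-h}_q-\binom{D-h}{\eta-\nu-h}_q\right)\left(\binom{N-D-h}{i-h}_q-\binom{N-D-h}{\eta-h}_q\right),$$
*summed over $\eta<i\le D$ and $0\le h\le i$ with $h>i+\eta-(N-D)$.*

3. *The space $\mathcal N^{(\eta)}$ is spanned by the $u^\vee$ with $\dim u\le D$ and $\dim u/(u\cap x)\le\eta$, together with the $w^\wedge$ with $\operatorname{codim}w\le D$ and $\dim (w+x)/w\le\eta-\nu$.*

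4. *Suppose $N>2D+\eta$, and put $\mathcal U_\eta=\{u:\dim u=\min(D,\ \eta+\dim (u\cap x))\}$. Then $\{u^\vee:u\in\mathcal U_\eta\}$ and $\{u^\cap:u\in\mathcal U_\eta\}$ are bases of $\mathcal N^{(\eta)}$, and*
$$\dim\mathcal N^{(\eta)}=\sum_{i=0}^Dq^{\,i\min(i,\eta)}\binom Di_q\binom{N-D}{\min(i,\eta)}_q .$$

The theorem of [LPS] is the case $\eta=0$ of part 4. The next theorem solves their open problems.

**Theorem C.** *Let $\Gamma=J_q(2D,D)$. Then $\dim\mathcal N=2G_D-D-1$, and*
$$\mathrm{mult}_0=1,\qquad \mathrm{mult}_r=2\left(\binom Dr_q-\binom D{r-1}_q\right)\quad(1\le r\le D/2).$$
*For $0\le j\le D$ choose any $\beta_j\supseteq x$ of codimension $j$. Let $\mathcal B$ be the set of all other subspaces containing $x$. Then $\mathcal N$ has the bases*
$$\{\alpha^\vee:\alpha\subseteq x\}\cup\{\beta^\wedge:\beta\in\mathcal B\}\qquad\text{and}\qquad\{\alpha^\cap:\alpha\subseteq x\}\cup\{\beta^+:\beta\in\mathcal B\}.$$

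The action of $A,A^*$ on both bases is given in Section 6.

For the last theorem let $N=2D+1$ with $D\ge2$, and fix a hyperplane $H$ of $\mathcal V$. The *twisted Grassmann graph* has vertex set $X'\sqcup X''$, where
$$X'=\{y\in\mathrm{Gr}_{D+1}(\mathcal V):y\not\subseteq H\},\qquad X''=\mathrm{Gr}_{D-1}(H).$$
Vertices $y,z$ are adjacent when $\dim y+\dim z-2\dim(y\cap z)=2$. This graph is distance-regular with the intersection array of $J_q(2D+1,D)$ [DK]. Its non-thin orbit is $X'$.

**Theorem D.** *Let $\Gamma$ be the twisted Grassmann graph.*

1. *If $x\in X''$, then $\dim\mathcal N=2G_{D-1}$. The indicators of the sets $\{y\in X':y\supseteq\alpha\}$ and $\{y\in X'':y\supseteq\alpha\}$, for $\alpha\subseteq x$, form a basis.*
2. *If $x\in X'$, then $\dim\mathcal N=D+1$, and $\mathcal N$ consists of the functions of $\partial(x,y)$.*

So the dimension of the nucleus is not determined by the intersection array, and it can depend on the base vertex.

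**Relation to earlier work.** The dimensions in Theorems B, C and D(1) could also be computed by summing the known multiplicities cited above. The main new content is Theorem A, the bases and spanning sets, and Theorem D(2). Our proofs do not use the module classifications.

Using additive characters of Schubert cells as leading terms is an idea of Brandt, Dipper, James and Lyle [BDJL]. For $k\le N/2$ they construct a basis of the single eigenspace $E_kV$. In our notation it is indexed by the $y$ with $\max_m\phi_m(y)=\phi_0(y)$. Theorem A uses the minimum instead and treats the whole filtration. The statistic $\delta$ is a $q$-analogue of a version of Frankl's rank of a set [Fr]. The encoding in Section 3 is a form of the Motzkin-path description of subspaces by Farley and Srinivasan [FS]. We prove what we need of it.

## 2. Standard facts

**Displacement.** For $0\le i,j\le D$, let $V_{i,j}$ be the space of $f\in F_j$ that vanish at all vertices at distance greater than $i$ from $x$. Put $V_{-1,j}=0$. By [T2],
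$$\mathcal N^{(\eta)}=\sum_{i+j\le D+\eta}V_{i,j}.\tag{2.1}$$

Since [T2] assumes $D\ge3$, we recall the argument, which works for all $D$. On an irreducible module $W$, the matrices $A,A^*$ act as a tridiagonal pair [T3]. By [ITT, Theorem 4.6], $W=U_0\oplus\dots\oplus U_d$ with
$$U_0+\dots+U_h=E_r^*W+\dots+E^*_{r+h}W,\qquad U_h+\dots+U_d=E_tW+\dots+E_{t+d-h}W.$$
Hence $U_h\subseteq V_{r+h,\,t+d-h}$, and $W\cap V_{i,j}=0$ when $i+j<r+t+d$. The space $V_{i,j}$ is a joint kernel of elements of $T$. It is therefore the sum of its intersections with the summands in any decomposition of $V$ into irreducibles. This gives (2.1).

For $\eta=0$ we also use [T3, Lemma 7.3, Theorem 7.5, Proposition 7.11]:
$$\mathcal N=\bigoplus_{j=0}^DV_{D-j,j},\qquad \dim V_{D-j,j}=\sum_{r\le j}\mathrm{mult}_r\quad(j\le D/2).\tag{2.2}$$

**Grassmannians.** For $0\le j\le\kappa$, the $u^\vee$ with $\dim u=j$ form a basis of $F_j$ on $\mathrm{Gr}_k$ [De, Ka]. In particular $\dim F_j=\binom Nj_q$. By the isomorphism $J_q(N,k)\cong J_q(N,N-k)$, the $w^\wedge$ with $\operatorname{codim}w=j$ also form a basis. Since $u_1^\vee u_2^\vee=(u_1+u_2)^\vee$, we have $F_iF_j\subseteq F_{i+j}$ under pointwise multiplication. Hence
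$$u^\vee w^\wedge\in F_{\dim u+\operatorname{codim}w}.\tag{2.3}$$

**Lemma 2.1.** *Let $u\subseteq w$ and $\dim u+\operatorname{codim}w\le j\le\kappa$. Then $u^\vee w^\wedge$ is a linear combination of the $u_1^\vee$ with $u_1\supseteq u$ and $\dim u_1=j$. It is also a linear combination of the $w_1^\wedge$ with $w_1\subseteq w$ and $\operatorname{codim}w_1=j$.*

*Proof.* Put $a=\dim u$. On $\mathrm{Gr}_{k-a}(\mathcal V/u)$, the function $(w/u)^\wedge$ lies in $F_{j-a}$, and $j-a\le\min(k-a,N-k)$. Expand it in the basis of functions $(u_1/u)^\vee$. The second statement is dual. ∎

The graph $J_q(N,D)$ has $b_i=q^{2i+1}[D-i][N-D-i]$ and $c_i=[i]^2$. Its dual eigenvalues satisfy
$$\theta_i^*=\theta_D^*+\zeta\,[D-i],\qquad \zeta=\frac{q^{1-D}[N][N-1]}{[D][N-D]}\ne0;\tag{2.4}$$
see [BCN, §§8.4, 9.3] or [LPS, §4].

## 3. Counting subspaces by $\delta$

Let $\pi_m$ be the projection onto $L_m$ along $R_m$. For a subspace $y$ of any dimension put $S_m=y\cap L_m$ and $P_m=\pi_m(y)$. Then
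$$S_m\subseteq P_m\subseteq L_m,\qquad S_{m-1}=S_m\cap L_{m-1},\qquad P_{m-1}=\pi_{m-1}(P_m).\tag{3.1}$$
A sequence of pairs satisfying (3.1) is determined by its last pair, which can be any nested pair. So subspaces of $\mathcal V$ correspond bijectively to such sequences with $S_N=P_N$.

Define the *height* and the *walk* by
$$h_m=\dim P_m-\dim S_m,\qquad \sigma_m=\dim S_m+\dim P_m-m.$$
For $y\in\mathrm{Gr}_k$ we have $\sigma_0=0$ and $\sigma_N=2k-N$. Since $\dim P_m=k-\dim(y\cap R_m)$, we also have
$$\phi_m(y)=N-k+\sigma_m=\dim(y\cap L_m)+h_m+\operatorname{codim}(y+L_m).\tag{3.2}$$

The *word* of $y$ has $m$-th letter $(\dim S_m-\dim S_{m-1},\ \dim P_m-\dim P_{m-1})$. Given $(S_{m-1},P_{m-1})$ of height $h$, the choices for $(S_m,P_m)$ are counted as follows.

| letter | $00$ | $11$ | $01$ | $10$ |
|---|---|---|---|---|
| change in height | $0$ | $0$ | $+1$ | $-1$ |
| change in $\sigma$ | $-1$ | $+1$ | $0$ | $0$ |
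| number of choices | $q^h$ | $q^h$ | $1$ | $(q^h-1)q^{h-1}$ |

To see this, work modulo $S_{m-1}$, inside $M\oplus\langle e_m\rangle$ with $M=P_{m-1}/S_{m-1}$. There $S_m$ is either zero or $\langle e_m+v\rangle$ for a unique $v\in M$. Likewise $P_m$ is either the whole space or the graph of a linear form $\ell$ on $M$. For the letter $10$, the inclusion $S_m\subseteq P_m$ means $\ell(v)=1$.

The *weight* of a word, or of a segment of a word starting at a given height, is the product of these numbers of choices. The number of subspaces with a given word is its weight.

Interchanging $00$ and $11$ throughout a segment preserves all heights and the weight, and it reflects that segment of the walk. We may therefore use the reflection principle.

**Lemma 3.1.** *Let $0\le j\le\kappa$.*

(a) *Exactly $\binom Nj_q$ subspaces $y\in\mathrm{Gr}_k$ have $\delta(y)\le j$.*

(b) *Fix $m$ and integers $a,h\ge0$ with $a+h\le m$. Put $b=N-k-m+a$. Consider the $y\in\mathrm{Gr}_k$ with $\dim S_m=a$, $h_m=h$ and $\delta(y)>j$. There are none if $a+b+h\le j$. Otherwise their number is*
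$$g_h\binom mh_q\binom{N-m}h_q\left(\binom{m-h}a_q-\binom{m-h}{j-b-h}_q\right)\left(\binom{N-m-h}b_q-\binom{N-m-h}{j-a-h}_q\right).$$

*Proof.* Put $\lambda=j+k-N$, so that $2j-N\le\lambda\le\min(0,2k-N)$. By (3.2), a subspace $y\in\mathrm{Gr}_k$ has $\delta(y)\le j$ exactly when its walk visits $\lambda$.

(a) Reflect the walk after its first visit to $\lambda$. The endpoint $2k-N$ becomes $2j-N$. Every walk from $0$ to $2j-N$ visits $\lambda$. So we obtain a weight-preserving bijection onto the words of $j$-dimensional subspaces.

(b) By (3.2), $\phi_m(y)=a+b+h$, which gives the first claim. Assume $\varepsilon=a+b+h-j>0$, so that $\sigma_m=\lambda+\varepsilon$. Cut the word after $m$ letters.

The prefixes with parameters $(a,h)$ have total weight $\binom mh_q\binom{m-h}a_q$, which is the number of possible pairs $(S_m,P_m)$. Reflection after the first visit matches those visiting $\lambda$ with all prefixes that end at height $h$ and at $\sigma_m=\lambda-\varepsilon$. These have parameters $(a-\varepsilon,h)$.

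Now fix $(S_m,P_m)$ of height $h$. By Goursat's lemma, a subspace $y$ with this pair corresponds to a pair $S'\subseteq P'\subseteq R_m$ and an isomorphism $P_m/S_m\to P'/S'$. If $P'$ has codimension $b'$ in $R_m$, then $\sigma_N-\sigma_m=N-m-h-2b'$. So the suffixes with this increment have total weight
$$g_h\binom{N-m}h_q\binom{N-m-h}{b'}_q .$$
Our suffixes run from $\lambda+\varepsilon$ to $2k-N$ and have $b'=b$. Reflection before the first visit matches those visiting $\lambda$ with all suffixes from $\lambda-\varepsilon$ to $2k-N$. These have $b'=b-\varepsilon$.

Subtract the weight of the walks visiting $\lambda$ in each half, and multiply the two results. ∎

## 4. The basis

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. For $y\in\mathrm{Gr}_k$ let $\Lambda=\{p:y\cap L_p\ne y\cap L_{p-1}\}$. The *cell* $C(y)$ consists of the subspaces with the same set $\Lambda$. In this section $p$ always denotes an index in $\Lambda$, and $c$ an index outside $\Lambda$.

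Each $z\in C(y)$ has a unique reduced echelon basis
$$z_p=e_p+\sum_{c<p}z_{pc}e_c\qquad(p\in\Lambda),$$
and the entries $z_{pc}\in\mathbb F_q$ are arbitrary. So the cell is an additive group. Define
$$\chi_y(z)=\psi\Bigl(\sum_{c<p}y_{pc}z_{pc}\Bigr)\qquad(z\in C(y)).$$
As $y$ runs over a cell, $\chi_y$ runs over the characters of that cell.

Let $m$ be the least index with $\phi_m(y)=\delta(y)$. For $z\in C(y)$ put
$$u_y(z)=(z\cap L_m)+\Bigl\langle\,\sum_{p>m}y_{pc}z_p\ :\ c\le m\Bigr\rangle,\qquad w_y(z)=z+L_m .$$
Let $I_y(z)=\{z'\in\mathrm{Gr}_k:u_y(z)\subseteq z'\subseteq w_y(z)\}$. This set contains $z$.

**Lemma 4.1.** *Let $z\in C(y)$.*

(a) $\dim u_y(z)+\operatorname{codim}w_y(z)=\delta(y)$.

(b) *Every $z'\in I_y(z)$ satisfies $z'\preceq y$.*

(c) *If $z'\in I_y(z)\cap C(y)$, then $u_y(z')=u_y(z)$, $w_y(z')=w_y(z)$ and $\chi_y(z')=\chi_y(z)$.*

*Proof.* (a) The space $\pi_m(y)$ is the direct sum of $y\cap L_m$ and the span of the vectors $\sum_{c\le m}y_{pc}e_c$ with $p>m$. So the matrix $(y_{pc})_{p>m,\,c\le m}$ has rank $h_m(y)$. The $z_p$ are independent, and those with $p\le m$ span $z\cap L_m$. Hence $\dim u_y(z)=\dim(y\cap L_m)+h_m(y)$. Also $\operatorname{codim}w_y(z)=\operatorname{codim}(y+L_m)$. Now apply (3.2).

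(b) For $l\le m$ we have $z'\cap L_l\supseteq z\cap L_l$. For $l\ge m$ we have $z'+L_l\subseteq z+L_l$. In both cases $\dim(z'\cap L_l)\ge\dim(z\cap L_l)=\dim(y\cap L_l)$.

(c) A vector of $z'$ is determined by its coordinates in $\Lambda$. Thus $u_y(z)\subseteq z'$ gives $z'_p=z_p$ for $p\le m$, and
$$\sum_{p>m}y_{pc}z'_p=\sum_{p>m}y_{pc}z_p\qquad(c\le m).$$
Similarly, $z'\subseteq z+L_m$ gives $z'_p\equiv z_p\pmod{L_m}$ for $p>m$. This proves the first two equalities. It also shows that $z'_{pc}=z_{pc}$ whenever $p\le m$ or $c>m$.

Finally, take the $c$-th coordinate of the displayed identity and sum over $c\le m$. This shows that the remaining terms in $\chi_y(z')$ and $\chi_y(z)$ have the same sum. ∎

By (c), the sets $I_y(z)\cap C(y)$ partition $C(y)$. Define
$$f_y=\sum_z\chi_y(z)\;u_y(z)^\vee\,w_y(z)^\wedge,\tag{4.1}$$
where $z$ runs over one representative of each part. By (c), the choice of representatives does not matter.

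**Proof of Theorem A.** By Lemma 4.1 and (2.3), the function $f_y$ lies in $F_{\delta(y)}$, vanishes outside $\{z:z\preceq y\}$, and equals $\chi_y$ on $C(y)$.

A closed set $Z$ is a union of cells. Order them by a linear extension of $\preceq$. The matrix $(f_y(z))_{y,z\in Z}$ is then block triangular, and its diagonal blocks are character tables. So $\{f_y:y\in Z\}$ is a basis for the functions vanishing outside $Z$. Taking $Z=\mathrm{Gr}_k$ shows that all the $f_y$ together form a basis for the functions on $\mathrm{Gr}_k$.

The $f_y$ with $\delta(y)\le j$ lie in $F_j$. By Lemma 3.1(a) their number is $\dim F_j$, so they span $F_j$. Two spaces spanned by subsets of one basis intersect in the span of the common basis vectors. This proves the theorem. ∎

An immediate consequence is that
$$F_j[Z_1\cup Z_2]=F_j[Z_1]+F_j[Z_2]\qquad\text{for closed }Z_1,Z_2.\tag{4.2}$$

**Corollary 4.2.** *Let $s$ be any subspace of $\mathcal V$, let $a$ be an integer, and put $b=a+N-k-\dim s$. Let*
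$$Z=\{y\in\mathrm{Gr}_k:\dim(y\cap s)\ge a\}=\{y\in\mathrm{Gr}_k:\operatorname{codim}(y+s)\ge b\}.$$
*For $0\le j\le\kappa$, the space $F_j[Z]$ is spanned by*
$$\{u^\vee:\dim u=j,\ \dim(u\cap s)\ge a\}\ \cup\ \{w^\wedge:\operatorname{codim}w=j,\ \operatorname{codim}(w+s)\ge b\}.$$

*Proof.* These functions clearly lie in $F_j[Z]$. For the converse, choose the basis of $\mathcal V$ so that $s=L_l$. Then $Z$ is closed. By Theorem A and (4.1), $F_j[Z]$ is spanned by combinations of functions $u^\vee w^\wedge$ with
$$z\cap L_m\subseteq u\subseteq w=z+L_m,\qquad z\in Z,\qquad \dim u+\operatorname{codim}w\le j.$$
If $m\ge l$, then $u\supseteq z\cap s$, and we apply the first statement of Lemma 2.1. If $m\le l$, then $w+s=z+s$, and we apply the second. ∎

## 5. Proof of Theorem B

The ball of radius $i$ about $x=L_D$ is the closed set $\{y:\dim(y\cap x)\ge D-i\}$. By Theorem A,
$$V_{i,j}\ \text{ has the basis }\ \{f_y:\partial(x,y)\le i,\ \delta(y)\le j\}.\tag{5.1}$$

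**Part 1.** Combine (5.1) with (2.1).

**Part 2.** By part 1, we must count the $y$ with $\delta(y)>D+\eta-i$, where $i=\partial(x,y)$. Since $\delta(y)\le D$, this forces $i>\eta$. Apply Lemma 3.1(b) with
$$k=m=D,\qquad a=D-i,\qquad b=N-D-i,\qquad j=D+\eta-i,$$
and sum over $i$ and $0\le h\le i$.

**Part 3.** By Corollary 4.2, $V_{i,j}$ is spanned by two families:

- the $u^\vee$ with $\dim u=j$ and $\dim u/(u\cap x)\le i+j-D$;
- the $w^\wedge$ with $\operatorname{codim}w=j$ and $\dim(w+x)/w\le i+j-D-\nu$.

Put $i=\min(D,D+\eta-j)$ and sum over $j$, using (2.1). For $j\ge\eta$ we get exactly the listed functions of dimension or codimension $j$. For $j<\eta$ we have $V_{i,j}=F_j$. The listed functions of dimension or codimension $j$ lie in $F_j$ and include every $u^\vee$ with $\dim u=j$, so they span it.

**Part 4.** Fix $i$ and put $j=\min(D,D+\eta-i)$. Since $\eta<\nu$, the second family above is empty for both $V_{i,j}$ and $V_{i-1,j}$. So $V_{i,j}$ has the basis
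$$\{u^\vee:\dim u=j,\ \dim(u\cap x)\ge D-i\},$$
and the members with $\dim(u\cap x)>D-i$ form a basis of $V_{i-1,j}$.

The remaining members correspond to the $u\in\mathcal U_\eta$ with $\dim(u\cap x)=D-i$. For these, $E_i^*u^\vee=u^\cap$. The kernel of $E_i^*$ on $V_{i,j}$ is $V_{i-1,j}$, so these $u^\cap$ are independent. By (5.1), their number is $\#\{y:\partial(x,y)=i,\ \delta(y)\le j\}$. Summing over $i$ and using part 1 gives $|\mathcal U_\eta|=\dim\mathcal N^{(\eta)}$.

Both proposed bases lie in the $T$-module $\mathcal N^{(\eta)}$. The $u^\cap$ are independent, because different values of $i$ give disjoint supports. The $u^\vee$ are also independent: in a nontrivial relation, applying $E_i^*$ for the largest $i$ that occurs would give a nontrivial relation among the $u^\cap$.

Finally, there are $q^{i\mu}\binom Di_q\binom{N-D}\mu_q$ subspaces $u$ with $\dim(u\cap x)=D-i$ and $\dim u=D-i+\mu$. Taking $\mu=\min(i,\eta)$ gives the dimension formula. ∎

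## 6. The case $N=2D$

**Proof of Theorem C.** Fix $j$. Let $\alpha$ range over the $j$-dimensional subspaces of $x$, and let $\beta$ range over the subspaces of codimension $j$ that contain $x$. There are $\binom Dj_q$ of each.

By Corollary 4.2 with $a=b=j$, the $\alpha^\vee$ and $\beta^\wedge$ span $V_{D-j,j}$. Every vertex $y$ satisfies $\dim(x\cap y)=\operatorname{codim}(x+y)$. Hence
$$\sum_\alpha\alpha^\vee=\sum_\beta\beta^\wedge,\qquad\sum_\alpha\alpha^\cap=\sum_\beta\beta^+ .\tag{6.1}$$
So $\beta_j^\wedge$ can be dropped from the spanning set.

For each pair $(\alpha,\beta)$ there is a vertex $y$ with $y\cap x=\alpha$ and $y+x=\beta$: take $y/\alpha$ to be a complement of $x/\alpha$ in $\beta/\alpha$. At this vertex both
$$\sum c_\alpha\alpha^\vee+\sum d_\beta\beta^\wedge\qquad\text{and}\qquad\sum c_\alpha\alpha^\cap+\sum d_\beta\beta^+$$
take the value $c_\alpha+d_\beta$. If either function is zero and $d_{\beta_j}=0$, then all the $c_\alpha$ vanish, and then all the $d_\beta$ vanish.

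Thus $\dim V_{D-j,j}=2\binom Dj_q-1$. Now (2.2) gives the first basis, the dimension and the multiplicities.

The functions $\alpha^\cap=E^*_{D-j}\alpha^\vee$ and $\beta^+=E^*_{D-j}\beta^\wedge$ lie in $\mathcal N$, and different values of $j$ give disjoint supports. So the second family is independent and has $\dim\mathcal N$ members. ∎

We next give the action of $A$ and $A^*$. Write $u_1\lessdot u$ if $u_1$ is a hyperplane of $u$. Write $\alpha_1\sim\alpha$ if $\alpha_1\cap\alpha$ is a hyperplane of both. For $u\subseteq x$ and $N>2D$ the following formulas are in [LPS, §8]. We check that they hold in general.

**Proposition 6.1.** *Let $N\ge2D$. If $\dim u=j\le D$ and $\dim(u\cap x)=a$, then*
$$Au^\vee=\theta_ju^\vee+[D-j+1]\sum_{u_1\lessdot u}u_1^\vee,\qquad A^*u^\vee=\theta^*_{D-a}u^\vee+\zeta q^a\sum_{u\lessdot u_1\subseteq u+x}u_1^\vee .$$
*If $\alpha\subseteq x$ has dimension $D-i$, then $A^*\alpha^\cap=\theta_i^*\alpha^\cap$ and*
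$$A\alpha^\cap=[i]\bigl(q[N-D]-[i]\bigr)\alpha^\cap+q^{2i-1}[N-D-i+1]\sum_{\alpha\lessdot\alpha_1}\alpha_1^\cap+q^i\sum_{\alpha_1\sim\alpha}\alpha_1^\cap+[i+1]\sum_{\alpha_1\lessdot\alpha}\alpha_1^\cap,$$
*where $\alpha_1$ ranges over subspaces of $x$.*

*Proof.* A vertex $y\supseteq u$ has $q[D-j][N-D]$ neighbours containing $u$. If $y\cap u\lessdot u$, the neighbours of $y$ containing $u$ are the $[D-j+1]$ hyperplanes of $y+u$ through $u$. Other vertices have no such neighbours. Since $\theta_j=q[D-j][N-D]-[j][D-j+1]$, the first formula follows.

For the second, let $y\supseteq u$ and $n=\dim(y\cap x)$. Then $y$ contains exactly $[n-a]$ of the subspaces $u_1$ in the sum. Use (2.4) and $[n]=[a]+q^a[n-a]$.

The formula for $A^*\alpha^\cap$ is clear. The vertices containing $\alpha$ induce $J_q(N-D+i,i)$, in which $\alpha^\cap$ is the indicator of the last sphere about $x$. The first two coefficients of $A\alpha^\cap$ are the intersection numbers $a_i$ and $b_{i-1}$ of that graph.

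If instead $y\cap\alpha\lessdot\alpha$, we count the hyperplanes of $y+\alpha$ that meet $x$ exactly in $\alpha$. Note that $(y+\alpha)\cap x=\alpha+(y\cap x)$. So the count is $[i+1]$, $[i+1]-[i]=q^i$ or $0$, according as $\dim(y\cap x)-\dim\alpha$ is $-1$, $0$ or positive. ∎

When $N=2D$, choose a symplectic form with $x^\perp=x$. The map $y\mapsto y^\perp$ is a graph automorphism fixing $x$, so it commutes with $A$ and $A^*$. It sends $\alpha^\vee$ to $(\alpha^\perp)^\wedge$ and $\alpha^\cap$ to $(\alpha^\perp)^+$. Hence $\beta^\wedge$ and $\beta^+$ satisfy the same formulas, with inclusions reversed and dimension replaced by codimension. Together with (6.1), this gives the action on both bases of Theorem C.

## 7. The twisted Grassmann graph

In this section $\Gamma$ is the twisted Grassmann graph. We write $\widetilde F_j$ for its filtration and keep $F_j$ for ordinary Grassmannians. The intersection array determines the multiplicities, the Krein parameters and the dual eigenvalues. So $\Gamma$ is $Q$-polynomial, $\dim\widetilde F_j=\binom Nj_q$ for $0\le j\le D$, and (2.4) holds.

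The distance is given by the known formula
$$\partial(y,z)=\tfrac12(\dim y+\dim z)-\dim(y\cap z).\tag{7.1}$$
Indeed, the right side is a metric, and it equals the Grassmann distance on $X''$. Suppose $y\in X'$ and the right side is at least $2$. Choose a hyperplane $y_1\neq y\cap H$ of $y$ containing $y\cap z$, and a vector $v\in z\setminus y$. Then $y_1+\langle v\rangle\in X'$ is adjacent to $y$ and is one step closer to $z$ in this metric.

For a subspace $u$, let $u'$ and $u''$ be the indicators of $\{y\in X':y\supseteq u\}$ and $\{y\in X'':y\supseteq u\}$. Put
$$\tilde u=u'+q^{\dim u}u''.$$

**Lemma 7.1.** *For $0\le j\le D$, the space $\widetilde F_j$ is spanned by the $\tilde u$ with $\dim u\le j$ and the $u''$ with $\dim u\le j-1$.*

*Proof.* Let $Q$ be the matrix $(q^{-\partial(y,z)})$. By (2.4), $\widetilde F_1$ is spanned by the constant function $1$ and the columns of $Q$.

For $v\in\mathcal V$, put $\gamma_v(y)=q^{-(\dim y)/2}$ if $v\in y$, and $\gamma_v(y)=0$ otherwise. By (7.1), $Q=\sum_v\gamma_v\gamma_v^{\top}$. So the column space of $Q$ is spanned by the real vectors $\gamma_v$. Now $1$ and $\gamma_0$ span the same space as $1$ and $1_{X''}$. For $v\ne0$, $\gamma_v$ is proportional to $\tilde p$, where $p=\langle v\rangle$. Hence $\widetilde F_1$ is spanned by $1$, $1_{X''}$ and the $\tilde p$ with $\dim p=1$.

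By [CGS], the pointwise products of $E_1V$ with $E_iV$ span the sum of those $E_hV$ for which the Krein parameter $q^h_{1i}$ is nonzero. By the $Q$-polynomial property, $\widetilde F_j$ is therefore spanned by the products of $j$ elements of $\widetilde F_1$.

If $u=p_1+\dots+p_l$, then
$$\tilde p_1\cdots\tilde p_l=\tilde u+(q^l-q^{\dim u})u'',\qquad 1_{X''}\,\tilde p_1\cdots\tilde p_l=q^lu''.$$
The coefficient $q^l-q^{\dim u}$ vanishes unless $\dim u<l$. These identities give both inclusions. ∎

**Lemma 7.2.** *Let $0\le j\le D$ and $f\in\widetilde F_j$.*

(a) *On $\mathrm{Gr}_{D-1}(H)$ we have $f|_{X''}\in F_j$. If $f|_{X'}=0$, then $f|_{X''}\in F_{j-1}$.*

(b) *Let $s\subseteq H$ and $Z=\{y\in\mathrm{Gr}_{D+1}(\mathcal V):\dim(y\cap s)\ge a\}$. If $f|_{X'}$ vanishes outside $Z$, then it is the restriction of a function in $F_j[Z]$.*

*Proof.* The first claim of (a) follows from Lemma 7.1. That lemma also shows that $\widetilde F_j$ and the space $F_j$ on $\mathrm{Gr}_{D+1}(\mathcal V)$ have the same restriction to $X'$. Both spaces have dimension $\binom Nj_q$, so the two restriction maps have kernels of equal dimension.

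The second kernel is $F_j[Z_H]$, where $Z_H=\mathrm{Gr}_{D+1}(H)$. Apply Corollary 4.2 with $s=H$, $a=D+1$ and $b=1$. It shows that $F_j[Z_H]$ has the basis $\{w^\wedge:w\subseteq H,\ \operatorname{codim}w=j\}$, of size $\binom{2D}{j-1}_q$. The first kernel contains the same number of independent functions $u''$ with $u\subseteq H$ and $\dim u=j-1$. So these span it, which proves (a).

For (b), extend $f|_{X'}$ to a function in $F_j$. This extension lies in $F_j[Z\cup Z_H]$. Choose the flag $(L_m)$ to contain $s$ and $H$, and apply (4.2). ∎

**Proof of Theorem D(1).** Let $x\in X''$. By (7.1), the ball of radius $D-j$ consists of the $y\in X'$ with $\dim(x\cap y)\ge j$ and the $y\in X''$ with $\dim(x\cap y)\ge j-1$. So $V_{D-j,j}$ contains
$$\tilde\alpha\quad(\alpha\subseteq x,\ \dim\alpha=j),\qquad \alpha''\quad(\alpha\subseteq x,\ \dim\alpha=j-1).\tag{7.2}$$
These functions are independent. Indeed, every subspace of $x$ equals $x\cap y$ for some $y\in X'$ and for some $y\in X''$, so we can evaluate a relation first on $X'$ and then on $X''$.

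Let $f\in V_{D-j,j}$. Apply Lemma 7.2(b) and Corollary 4.2 with $s=x$, $a=j$ and $b=j+1$. No $w^\wedge$ occurs, so on $X'$ the function $f$ agrees with a combination of the $\tilde\alpha$ in (7.2). Subtract this combination.

By Lemma 7.2(a), the remainder lies in $F_{j-1}$ on $\mathrm{Gr}_{D-1}(H)$. It is zero if $j=0$. Otherwise apply Corollary 4.2 in $H$, with $s=x$, $a=j-1$ and $b=j+1$. This shows that the remainder is a combination of the $\alpha''$ in (7.2).

Thus (7.2) is a basis of $V_{D-j,j}$. By (2.2), $\{\tilde\alpha,\alpha'':\alpha\subseteq x\}$ is a basis of $\mathcal N$. Hence so is $\{\alpha',\alpha'':\alpha\subseteq x\}$. ∎

**Proof of Theorem D(2).** Let $x\in X'$ and $x_0=x\cap H$, so that $\dim x_0=D$. Put
$$\rho_j(y)=\binom{D-\partial(x,y)}{j}_q .$$
This is a polynomial of degree $j$ in $q^{-\partial(x,y)}$, and it vanishes when $\partial(x,y)>D-j$. So $0\ne\rho_j\in V_{D-j,j}$. By (2.2) it suffices to prove that $V_{D-j,j}=\mathbb C\rho_j$.

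This is clear for $j=0$ and $j=D$. Let $1\le j\le D-1$, assume the claim for $j-1$, and take $f\in V_{D-j,j}$. By (7.1), $f$ vanishes at $y\in X'$ unless $\dim(x\cap y)\ge j+1$. It vanishes at $y\in X''$ unless $\dim(x_0\cap y)\ge j$.

Below, $\alpha$ denotes a $j$-dimensional subspace of $x_0$, and $w$ denotes a subspace of codimension $j$ in $\mathcal V$ that contains $x_0$.

*Step 1: on $X'$ we can write $f=\sum_{w\supseteq x}d_ww^\wedge$.*

Apply Lemma 7.2(b) and Corollary 4.2 with $s=x_0$ and $a=b=j$. On $X'$ this gives
$$f=\sum_\alpha c_\alpha\alpha^\vee+\sum_{w\not\subseteq H}d_ww^\wedge .$$
As in (6.1), we also have $\sum_\alpha\alpha^\vee=\sum_{w\not\subseteq H}w^\wedge$ on $X'$.

Call $w$ *bad* if $w\not\subseteq H$ and $w\not\supseteq x$. Bad subspaces exist. If $v_0$ spans $x/x_0$ and $v_1,\dots,v_D$ is a basis of $H/x_0$, take $w/x_0=\langle v_0+v_1,v_2,\dots,v_{D+1-j}\rangle$.

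Given a bad $w$ and any $\alpha$, choose $y$ with $y\cap x_0=\alpha$ and $y+x_0=w$. Then $y\in X'$. Moreover $y\cap x=\alpha$, since otherwise $x=x_0+(y\cap x)\subseteq w$. Hence
$$0=f(y)=c_\alpha+d_w.$$
So all the $c_\alpha$ equal one constant $c$, and $d_w=-c$ for every bad $w$. Substituting the relation $\sum\alpha^\vee=\sum w^\wedge$ removes all these terms.

*Step 2: an element of $V_{D-j,j}$ is determined by its restriction to $X'$.*

Suppose such an element vanishes on $X'$. By Lemma 7.2(a), its restriction to $X''$ lies in $F_{j-1}$. Apply Corollary 4.2 in $H$ with $s=x_0$, $a=j$ and $b=j+1$. Both spanning families are empty, so the element is zero.

*Step 3: on $X''$, the function $f$ is a multiple of $\rho_j$.*

Apply Corollary 4.2 with the same $s,a,b$, now to $F_j$. It gives $f|_{X''}=\sum_\alpha t_\alpha\alpha^\vee$, and the coefficients $t_\alpha$ are unique.

Let $GL(x_0)$ act on $\mathcal V$, fixing a complement of $x_0$ pointwise. It stabilizes every subspace containing $x_0$, including $x$, $H$ and every $w$. So it acts on $\Gamma$ and preserves $V_{D-j,j}$. By Step 1 it fixes $f|_{X'}$, and then by Step 2 it fixes $f$. It is transitive on the $\alpha$, so $t_\alpha$ is constant. Finally, $\sum_\alpha\alpha^\vee=\rho_j$ on $X''$.

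*Step 4: $f$ is a multiple of $\rho_j$.*

By Step 3 we may subtract a multiple of $\rho_j$ and assume that $f|_{X''}=0$. Write $f|_{X'}$ as in Step 1.

For $w\supseteq x$, choose $y\in X''$ with $y+x_0=w\cap H$. This is possible because $j\ge1$. Then $y+x=w$ and $\partial(x,y)=D-j+1$. The neighbours of $y$ in $X'$ are the elements of $X'$ that contain $y$. Also, $w$ is the only subspace of codimension $j$ containing both $x$ and $y$. Therefore
$$\bigl((A-\theta_jI)f\bigr)(y)=d_w\cdot\#\{z\in X':y\subseteq z\subseteq w\}=d_w\left(\binom{D+2-j}2_q-\binom{D+1-j}2_q\right).$$
The last factor is positive and does not depend on $w$.

On the other hand, $(A-\theta_jI)f\in V_{D-j+1,j-1}=\mathbb C\rho_{j-1}$ by induction. So the left side does not depend on $w$ either. Hence all the $d_w$ equal one constant $d$. On $X'$ we now have $f=d\sum_{w\supseteq x}w^\wedge=d\rho_j$. By Step 2, $f=d\rho_j$. ∎
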